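\documentclass[12pt, a4paper]{amsart}
\usepackage[hmargin=32mm, vmargin=27mm, includefoot, twoside]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{lmodern}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarkintro}{Remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\inv}{^{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\mathrm{re}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\height}{ht}

\begin{document}

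\renewcommand{\proofname}{{\bf Proof}}

\title[Simplicity of complete Kac--Moody groups]{A short proof of the simplicity of complete Kac--Moody groups over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Marquis' theorem that complete Kac--Moody groups of indecomposable indefinite type over finite fields are abstractly simple. From a normal subgroup acting nontrivially on the building we form one compact set of products of commutators, and we show that this set contains the whole positive unipotent subgroup. Neither contraction groups nor topological simplicity are used. The argument applies directly to both the R\'emy--Ronan and the Mathieu--Rousseau completions, over every finite field.
\end{abstract}

\maketitle

\section{Introduction}
Let $A=(a_{ij})_{1\leq i,j\leq n}$ be a generalised Cartan matrix and let $k$ be a finite field. The simply connected {\bf minimal Kac--Moody group} $\G_A(k)$ of J.~Tits (\cite{Tits87}) acts on a locally finite building $X_+$. The closure of its image in $\Aut(X_+)$ is the {\bf R\'emy--Ronan completion} $\G_A^{rr}(k)$ (\cite{ReRo}). There is also an algebraic construction, which yields the {\bf Mathieu--Rousseau completion} $\G_A^{pma}(k)$ (\cite{M89}, \cite{Rousseau}). Both groups are totally disconnected and locally compact, and both act on $X_+$.

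The simplicity problem for complete Kac--Moody groups goes back to \cite{Tits89}. For $A$ indecomposable and not of finite type, B.~R\'emy showed that $\G^{rr}_A(\FF_q)$ is topologically simple if $q>3$ (\cite{Remy}), and P-E.~Caprace and B.~R\'emy removed the condition on $q$ (\cite[Proposition~11]{CaRe}). Abstract simplicity was obtained under restrictions on $A$ and $q$ by L.~Carbone, M.~Ershov and G.~Ritter (\cite{CER}) and by I.~Capdeboscq and B.~R\'emy (\cite{RCap}), by way of the finite generation of an open pro-$p$ subgroup. The general result is due to T.~Marquis (\cite[Theorems~A and~B]{Mar14}). Our purpose is to give a short proof of it.

\begin{thmintro}\label{thmA}
If $A$ is indecomposable of indefinite or affine type, then $\G_A^{rr}(k)$ is abstractly simple for every finite field $k$.
\end{thmintro}

\begin{thmintro}\label{thmB}
Let $A$ be indecomposable of indefinite type, let $k$ be a finite field, and let $Z'$ be the kernel of the action of $\G_A^{pma}(k)$ on $X_+$. Then $Z'$ contains every proper normal subgroup of $\G_A^{pma}(k)$. In particular, $\G_A^{pma}(k)/Z'$ is abstractly simple.
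\end{thmintro}

The affine case of Theorem~\ref{thmA} is classical, and is included because the same proof covers it.

The proof in \cite{Mar14} studies the contraction groups of a Coxeter element in $\G^{pma}_A(k)$, using D.~Speyer's theorem that the powers of such an element are reduced (\cite{Speyer}). It then combines topological simplicity with the theorem of Caprace--Reid--Willis that a dense normal subgroup contains the closure of every contraction group (\cite{CRW}). That theorem rests in turn on G.~Willis' theory of tidy subgroups and of the nub. We use none of these results. They are replaced by the following general statement, whose proof requires only compactness and one commutator identity.

Let $G$ be a topological group with a profinite open subgroup $B$, and let $P_1,\dots,P_n$ be subgroups of $G$ containing $B$ with finite index. Put $V_i:=\bigcap_{g\in P_i}gBg\inv$. We call an open normal subgroup $H$ of $B$ {\bf stable} if $H\cap V_i$ is normal in $P_i$ for every $i$. For instance, $B$ is stable.

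\begin{thmintro}\label{thmC}
In this situation, let $K$ be a normal subgroup of $G$, not assumed to be closed, such that $KB=G$. Then $K$ contains the intersection of all stable subgroups of $B$.
\end{thmintro}

We apply this to the Borel subgroup $B$ and the minimal parabolic subgroups $P_i$ of a complete Kac--Moody group. By a classical lemma of Tits, $KB=G$ as soon as $K$ acts nontrivially on $X_+$. A stable subgroup is open, so it contains the root groups of large height. Stability then lets us descend by simple reflections to all positive root groups. Hence $K$ contains the closed subgroup that they generate, and $K=G$ follows at once.

Several ingredients come from earlier work. Tits' lemma also underlies \cite{Remy}, \cite{CER} and \cite{RCap}. The fact that remote real root groups fix large balls of $X_+$ is property (FPRS) of \cite[\S 2.1]{CaRe}, where it leads to topological simplicity; we include a proof. The use of the Weyl group and of \cite[Theorem~4.3]{Kac} to move real and imaginary root groups to large height is taken from \cite{Mar14}. Finally, testing a compact set of products of commutators in finite quotients is the classical way to show that a finitely generated pro-$p$ group has closed derived subgroup (see \cite[Chapter~1]{DDMS}). What is different in Theorem~\ref{thmC} is that the commutators are formed with elements outside $B$. As a result, $B$ need not be finitely generated or virtually pro-$p$.

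\begin{remarkintro}
Our proof of Theorem~\ref{thmA} involves only real roots and makes no use of $\G^{pma}_A(k)$. In \cite[Lemma~4.7]{Mar14} (arXiv version), contraction groups computed in $\G^{pma}_A(k)$ are carried to $\G^{rr}_A(k)$ by a homomorphism which is defined on the closure of $\G_A(k)$. When this closure is proper, which can happen in small characteristic (\cite[Corollary~F]{Mar14}), that step seems to require a further argument. The question does not arise here.

Theorem~\ref{thmA} also covers the Carbone--Garland completion, the Caprace--R\'emy completion and the closure of $\G_A(k)$ in $\G^{pma}_A(k)$, modulo the kernels of their actions on $X_+$. Indeed, each of them has image $\G^{rr}_A(k)$ in $\Aut(X_+)$ (\cite[6.3]{Rousseau}).
\end{remarkintro}

Section~\ref{section prelim} lists the standard facts that we need. In Section~\ref{section root groups} we show that stable subgroups contain all positive root groups. Section~\ref{section commutators}, which can be read on its own, contains the proof of Theorem~\ref{thmC}. The two are put together in Section~\ref{section proof}.

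\section{Preliminaries}\label{section prelim}

\subsection{Notations}
We write $[x,y]=xyx\inv y\inv$, $\NN^*=\{1,2,\dots\}$ and $I=\{1,\dots,n\}$. The field $k$ is finite and the matrix $A$ is indecomposable.

Let $W=\la s_i \mid i\in I\ra$ be the Weyl group of $A$, let $\alpha_1,\dots,\alpha_n$ be the simple roots, and let $\Delta_+$, $\Delta^{\re}$ and $\Delta_+^{\re}$ be the sets of positive, real and positive real roots. For a root $\beta=\sum_j b_j\alpha_j$ we have
$$\height(\beta)=\sum_{j}b_j\qquad\textrm{and}\qquad s_i\beta=\beta-\Big(\sum_{j}a_{ij}b_j\Big)\alpha_i.$$
If $\beta\in\Delta_+\setminus\{\alpha_i\}$, then $b_j>0$ for some $j\neq i$, and therefore every root in $\NN^*\beta+\ZZ\alpha_i$ is positive.

\begin{lemma}\label{lemma raise}
Let $\alpha\in\Delta_+$. Suppose that $A$ is of indefinite type, or that $A$ is of affine type and $\alpha$ is real. Then $\height(s_i\alpha)>\height(\alpha)$ for some $i\in I$.
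\end{lemma}
\begin{proof}
Otherwise the coordinate vector $b\geq 0$ of $\alpha$ satisfies $Ab\geq 0$. By \cite[Theorem~4.3]{Kac}, this forces $b=0$ in indefinite type and $Ab=0$ in affine type. The former is absurd. The latter means that $W$ fixes $\alpha$, which is impossible for a real root.
\end{proof}

\subsection{The minimal group}\label{subsection minimal}
The group $\G_A(k)$ is generated by its root groups $U_\alpha$, $\alpha\in\Delta^{\re}$. Its torus $T$ is finite and, the group being simply connected, lies in $\la U_{\pm\alpha_i}\mid i\in I\ra$. It has a BN-pair with Weyl group $W$ and Borel subgroup $T\la U_\alpha\mid\alpha\in\Delta^{\re}_+\ra$, whose building is $X_+$. We denote by $c_0$ the fundamental chamber and by $\sigma_i$ the set of chambers of its panel of type $i$. We use the following three properties (see \cite{Tits87} or \cite[Chapter~8]{AB}).
\begin{itemize}
\item[(K1)] The standard lift $\overline{s}_i\in\la U_{\alpha_i},U_{-\alpha_i}\ra$ of $s_i$ satisfies $\overline{s}_i^{\,2}\in T$, and conjugates $U_\alpha$ onto $U_{s_i\alpha}$ for every $\alpha\in\Delta^{\re}$.
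\item[(K2)] Let $\{\alpha,\beta\}$ be a {\bf prenilpotent} pair of distinct real roots: some element of $W$ makes both positive, and another makes both negative. Then
$$[U_\alpha,U_\beta]\subseteq\la U_\gamma\mid \gamma\in\Delta^{\re}\cap(\NN^*\alpha+\NN^*\beta)\ra.$$
\item[(K3)] For each sign $\epsilon$, one has $\sigma_i=U_{\epsilon\alpha_i}\{c_0,\overline{s}_ic_0\}$.
\end{itemize}
For $\epsilon=+$, property (K3) is the usual parametrisation of a panel by a root group. The case $\epsilon=-$ follows by applying $\overline{s}_i$.

\subsection{The two completions}\label{subsection completions}
Let $G$ be $\G^{rr}_A(k)$ or $\G^{pma}_A(k)$, and put $\Phi:=\Delta_+^{\re}$ or $\Phi:=\Delta_+$ respectively. We keep the names $T$, $U_\alpha$ and $\overline{s}_i$ for their images in $G$. To each $\alpha\in\Phi$ corresponds a root group $U_\alpha\leq G$ (for imaginary roots, see below). Let $U$ be the closure of $\la U_\alpha\mid\alpha\in\Phi\ra$.

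In both cases, $B:=TU$ is a profinite open subgroup of $G$, and it is the Borel subgroup of a BN-pair with Weyl group $W$ and building $X_+$. See \cite[Proposition~1]{CaRe} for $\G^{rr}_A(k)$, and \cite[3.2, 3.16 and 6.3]{Rousseau} for $\G^{pma}_A(k)$. The minimal parabolic subgroup $P_i:=B\cup B\overline{s}_iB$ contains $B$ with index $|k|+1$, and $V_i=\bigcap_{g\in P_i}gBg\inv$ is the pointwise stabiliser of $\sigma_i$. Stability in $G$ will always refer to these subgroups.

In $\G^{rr}_A(k)$, a basis of identity neighbourhoods is given by the pointwise stabilisers of the balls around $c_0$, for the gallery distance.

The following description of $\G^{pma}_A(k)$ is needed for Theorem~\ref{thmB} only (see \cite[3.1--3.6 and 6.3]{Rousseau}). Let $\g$ be the Kac--Moody algebra and let $\UU$ be Tits' $\ZZ$-form of its enveloping algebra $\UU_{\CC}(\g)$. Then $U$ is the group denoted $\U^{ma+}(k)$ in \cite{Rousseau}. It lies in the completion of the positive part of $\UU\otimes k$ with respect to the grading.
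\begin{itemize}
\item[(M1)] For $\alpha\in\Delta_+$, the root group $U_\alpha$ consists of the group-like elements with constant term $1$ in the completion of $\UU^\alpha\otimes k$, where $\UU^\alpha:=\UU\cap\UU_{\CC}(\bigoplus_{l\geq 1}\g_{l\alpha})$.
\item[(M2)] The group $P_i$ has a normal subgroup $\U^{ma}_{\Delta_+\setminus\{\alpha_i\}}(k)\subseteq U$ containing $U_\alpha$ for all $\alpha\in\Delta_+\setminus\{\alpha_i\}$. By construction of $P_i$, the element $\overline{s}_i$ acts on it through the automorphism $s_i^*=\exp(\ad e_i)\exp(\ad f_i)\exp(\ad e_i)$ of $\g$. This automorphism preserves $\UU$ and maps each $\g_\gamma$ onto $\g_{s_i\gamma}$.
\item[(M3)] There is a basis of identity neighbourhoods $\U^{ma}_r(k)$, $r\in\NN^*$, such that $U_\alpha\subseteq\U^{ma}_r(k)$ whenever $\height(\alpha)\geq r$.
\end{itemize}

Finally, we recall Tits' lemma.

\begin{lemma}[{\cite[Lemma~6.61]{AB}}]\label{lemma Tits}
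Let $G$ be a group with a BN-pair whose Coxeter system is irreducible, and let $B$ be its Borel subgroup. Then every normal subgroup $K$ of $G$ satisfies $K\subseteq B$ or $KB=G$.
\end{lemma}

\section{Root groups and stable subgroups}\label{section root groups}
The aim of this section is to show that every stable subgroup contains $U$. We start with an explicit form of property (FPRS) of \cite{CaRe}. Set $m:=1+\max_{i,j}|a_{ij}|\geq 3$.

\begin{lemma}\label{lemma balls}
Let $\beta\in\Delta_+^{\re}$.
\begin{enumerate}
\item If $\beta\neq\alpha_i$, then $U_\beta$ fixes $\sigma_i$ pointwise.
\item If $\height(\beta)\geq m^r$ for an integer $r\geq 0$, then $U_\beta$ fixes the ball of radius $r$ around $c_0$ pointwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $i\in I$ be such that $\beta\neq\alpha_i$. The set $\Psi_i:=\Delta^{\re}\cap(\NN^*\beta+\ZZ\alpha_i)$ consists of positive roots and is $s_i$-invariant. Thus $Y_i:=\la U_\gamma\mid\gamma\in\Psi_i\ra$ fixes $c_0$ and is normalised by $\overline{s}_i$.

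Choose $w\in W$ with $w\beta$ negative, and then a sign $\epsilon$ with $w(\epsilon\alpha_i)$ negative. One of the elements $1,s_i$ makes both $\beta$ and $\epsilon\alpha_i$ positive, so this pair is prenilpotent. By (K2), we get $x\inv U_\beta x\subseteq Y_i$ for all $x\in U_{\epsilon\alpha_i}$. Taking $g=x$ or $g=x\overline{s}_i$ and using (K3), we conclude that
\begin{equation}\label{eq panel}
\textrm{every chamber of $\sigma_i$ has the form $gc_0$ with $U_\beta\subseteq gY_ig\inv$.}
\end{equation}
This proves the first assertion.

Now write $\beta=\sum_jb_j\alpha_j$ and $h:=\sum_{j\neq i}b_j$. Since $s_i\beta$ is positive, we have $b_i\leq\sum_{j\neq i}|a_{ij}|b_j\leq (m-1)h$. Hence
\begin{equation}\label{eq height}
\height(\gamma)\geq h\geq\height(\beta)/m\qquad\textrm{for all $\gamma\in\Psi_i$.}
\end{equation}
We prove the second assertion by induction on $r$, the case $r=0$ being clear. Suppose that $\height(\beta)\geq m^{r+1}$. Then $\beta$ is not simple, so the above applies to every $i\in I$. By \eqref{eq height} and the induction hypothesis, $Y_i$ fixes the ball of radius $r$ around $c_0$. By \eqref{eq panel}, $U_\beta$ then fixes the ball of radius $r$ around each chamber of $\sigma_i$. As $i$ varies, these balls cover the ball of radius $r+1$ around $c_0$.
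\end{proof}

\begin{lemma}\label{lemma root groups}
Let $G$ be $\G^{rr}_A(k)$ or $\G^{pma}_A(k)$.
\begin{enumerate}
\item If $\beta\in\Phi\setminus\{\alpha_i\}$, then $U_\beta\subseteq V_i$ and $\overline{s}_iU_\beta\overline{s}_i^{\,-1}=U_{s_i\beta}$.
\item Each open subgroup of $G$ contains $U_\beta$ for all $\beta\in\Phi$ of sufficiently large height.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\G^{rr}_A(k)$, this is Lemma~\ref{lemma balls} together with (K1).

For $\G^{pma}_A(k)$, the second assertion is (M3). The subgroup in (M2) is normal in $P_i$ and lies in $B$, hence lies in $V_i$. Thus $U_\beta\subseteq V_i$. Lastly, $s_i^*$ restricts to an isomorphism of bialgebras $\UU^\beta\to\UU^{s_i\beta}$ sending degree $l\beta$ to degree $ls_i\beta$. By (M1), it therefore maps $U_\beta$ onto $U_{s_i\beta}$, as was observed in \cite[Lemma~2.3]{Mar14}.
\end{proof}

\begin{prop}\label{prop stable}
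Let $G$ be $\G^{rr}_A(k)$ with $A$ of indefinite or affine type, or $\G^{pma}_A(k)$ with $A$ of indefinite type. Then every stable subgroup $H$ of $B$ contains $U$.
\end{prop}
\begin{proof}
Since $H$ is open, it is closed, so it suffices to show that $U_\alpha\subseteq H$ for all $\alpha\in\Phi$. If this fails, Lemma~\ref{lemma root groups}~(2) allows us to choose a counterexample $\alpha$ of maximal height. By Lemma~\ref{lemma raise}, some $\beta=s_i\alpha$ has larger height, and in particular $\beta\in\Phi\setminus\{\alpha_i\}$. By maximality and Lemma~\ref{lemma root groups}~(1), we have $U_\beta\subseteq H\cap V_i$. This last group is normal in $P_i$, so it also contains $\overline{s}_iU_\beta\overline{s}_i^{\,-1}=U_\alpha$, a contradiction.
\end{proof}

\section{Products of commutators}\label{section commutators}
In this section $G$, $B$, $P_i$, $V_i$ and $K$ are arbitrary as in Theorem~\ref{thmC}. Note that $V_i$ is an open, hence compact, subgroup of $B$ and is normal in $P_i$. Products of subsets are taken elementwise. We will repeatedly use that $XN=NX$ when $X$ is a subset and $N$ a normal subgroup of the same group.

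\subsection*{Proof of Theorem~\ref{thmC}}
Since $KB=G$, there is for each $i$ a finite set $R_i\subseteq K\cap P_i$ with $P_i=R_iB$. Fix an order on each $R_i$ and define
$$D_{i,g}:=\{[v,g]\mid v\in V_i\}\quad (g\in R_i),\qquad E_i:=\prod_{g\in R_i}D_{i,g},\qquad E:=E_1\cdots E_n.$$
Each $D_{i,g}$ is a compact subset of $K\cap V_i$ containing $1$. Hence $E$ is a compact subset of $K\cap B$ containing $1$. It is thus enough to find, for each $u\in B\setminus E$, a stable subgroup that does not contain $u$.

As $E$ is closed in the profinite group $B$, there is an open normal subgroup $H$ of $B$ with $u\notin EH$. Open subgroups of $B$ have finite index, so we may take $H$ maximal with this property. Since $1\in E$, we have $u\notin H$. We claim that $H$ is stable.

Fix $i$ and put $M:=H\cap V_i$, a normal subgroup of $B$. Since $P_i=R_iB$, the conjugates of $M$ in $P_i$ are the groups $M_g:=gMg\inv$ with $g\in R_i$. They are all normal in $V_i$. Their product $L$ is therefore the normal closure of $M$ in $P_i$, and $M\subseteq L\subseteq V_i$. We have to show that $L=M$.

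For $g\in R_i$, $v\in V_i$ and $y\in M$, we have
$$[v,g]\cdot gyg\inv=vgv\inv yg\inv=y\cdot[y\inv v,g].$$
Hence $D_{i,g}M_g\subseteq MD_{i,g}$. All factors of $E_i$ lie in $V_i$, where $M_g$ and $M$ are normal, so $E_iM_g\subseteq E_iM$. Applying this to each $g\in R_i$ in turn gives
$$E_iL\subseteq E_iM.$$
In the same way, all factors of $E$ lie in $B$, where $L$ and $M$ are normal, so
$$EL\subseteq EM\subseteq EH.$$
Thus $LH$ is an open normal subgroup of $B$ with $u\notin E(LH)$. The maximality of $H$ yields $L\subseteq H$, whence $L\subseteq H\cap V_i=M$. This proves the claim and the theorem. \hspace{\fill}$\Box$

\section{Proof of Theorems~\ref{thmA} and \ref{thmB}}\label{section proof}
Both theorems are contained in the following statement, since $\G^{rr}_A(k)$ acts faithfully on $X_+$.

\begin{theorem}\label{thm main}
Let $G$ be as in Proposition~\ref{prop stable}, and let $K$ be a normal subgroup of $G$ acting nontrivially on $X_+$. Then $K=G$.
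\end{theorem}
\begin{proof}
A normal subgroup contained in $B$ fixes every chamber. Hence $KB=G$ by Lemma~\ref{lemma Tits}. Theorem~\ref{thmC} and Proposition~\ref{prop stable} now give $U\subseteq K$. In particular, $K$ contains each $U_{\alpha_i}$ and its conjugate $U_{-\alpha_i}$, and so it contains $T$. Therefore $B=TU\subseteq K$, and $K=KB=G$.
\end{proof}

\begin{remark}
Simple connectedness was used only to obtain $T\subseteq K$. For a general Kac--Moody root datum, let $G_{(1)}$ be the subgroup of $G$ generated by $U$ and the real root groups. It is open and normal, satisfies $G=TG_{(1)}$, and inherits a BN-pair with building $X_+$. The same argument, run in $G_{(1)}$, shows that a normal subgroup of $G_{(1)}$ acting nontrivially on $X_+$ contains $U$, and hence all real root groups by (K1). So $G_{(1)}$ is abstractly simple modulo the kernel of its action on $X_+$.
\end{remark}

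\end{document}
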